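\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{main}{Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\parag}{\par\bigskip\refstepcounter{para}{\bf\thepara} --- }

\begin{document}

\begin{center}
{\large\bf On Kac's cell conjecture\\ for the isotropic roots of a quiver}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
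\end{center}

\section{Introduction}

Let $Q$ be a finite quiver without loops; oriented cycles are allowed. We consider its complex representations. By Kac's theorem \cite{K1}, the dimension vectors of the indecomposable ones are the positive roots of $Q$. A positive root is called {\it isotropic} if the Tits form vanishes on it. Such a root is a multiple $n\alpha$ of an indivisible isotropic root $\alpha$. Moreover, $\alpha$ is conjugate under the Weyl group to the smallest imaginary root $\delta$ of an extended Dynkin subquiver. We write $r+1$ for the number of vertices of this subquiver.

In \cite{K2}, V.~Kac showed that the absolutely indecomposable representations of a given dimension over $\mathbb{F}_q$ are counted by a polynomial $\sum c_iq^i$. He conjectured that the $c_i$ are nonnegative, which was proved in \cite{CBV} for indivisible roots and in \cite{HLV} in general. His next conjecture \cite[Conjecture 3]{K2} asks for a decomposition of the set of indecomposable representations into affine spaces, $c_i$ of them having dimension $i$. For an isotropic root the polynomial is $q+r$, so one expects an affine line and $r$ points.

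For tame quivers, this follows from the classification (see \cite{DR}). R.~Kinser and T.~Weist treated the isotropic Schur roots of Schur level one \cite[Theorem 6.10]{KW}. For the other isotropic Schur roots, they obtain only the representations with trivial endomorphism ring, and they leave the multiples open \cite[Remark 6.11]{KW}. When $\alpha$ is not a Schur root, the indecomposable representations are not even dense in the representation space. Kac's reduction from $\alpha$ to $\delta$ does not transport families, since it changes the orientation by counting points.

We prove the conjecture for all isotropic roots, Schur or not. A single family serves for all the multiples of $\alpha$. Let $J_n(b)$ denote the Jordan block of size $n$ and eigenvalue $b$.

\begin{main}
Let $\alpha$ be an indivisible isotropic root of $Q$. There is a representation $x(t)$ of dimension $\alpha$, given by matrices with entries in $\CC[t]$, such that for every $n\geq1$:
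\begin{enumerate}
\item the representations $x(J_n(b))$, for $b\in\CC$, are indecomposable and pairwise non-isomorphic;
\item up to isomorphism, there are exactly $r$ other indecomposable representations of dimension $n\alpha$.
\end{enumerate}
\end{main}

We do not treat the roots of negative Tits form. Nor do we obtain the tree normal forms that are asked for in the refinement of the conjecture proposed in \cite{KW}.

Following W.~Crawley-Boevey \cite{CB} (see also \cite{CBV}), we lift representations to a deformed preprojective algebra. By \cite{CBH}, the lifts of dimension $\alpha$ form a smooth affine surface $S$. We show that the indecomposable representations are the components of the fibers of an $\A^1$-fibration of $S$. The key point is that these fibers are reduced, and it is proved with the symplectic form. Our model is the fibration by underlying parabolic bundles of the space of rank two connections on $\PP^1$ with four poles \cite{AL,LSS}.

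Section~\ref{sec:def} collects what we need about $S$. The fibration is constructed in Section~\ref{sec:curve}, and its fibers are studied in Section~\ref{sec:fibers}. Section~\ref{sec:main} deals with the multiples of $\alpha$ and ends with the proof of the theorem. The last section contains two corollaries.

\section{Definitions and notation}
\label{sec:def}

\parag
Let $I$ be the set of vertices of $Q$. For a dimension vector $\beta$, let $R(\beta)$ be the space of representations $x=(x_a)$ on the spaces $\CC^{\beta_i}$, and set $G(\beta)=\prod_i{\rm GL}(\beta_i)$. The indivisible isotropic root $\alpha$ is fixed throughout. Since the Tits form vanishes on $n\alpha$, any representation $X$ of this dimension satisfies
\begin{equation}
\label{eq:euler}
\dim\End(X)=\dim\Ext^1(X,X).
\end{equation}

\parag
\label{par:lift}
We fix $\lambda\in\CC^I$ such that
\begin{equation}
\label{eq:generic}
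\{\beta\in\ZZ^I:\lambda\cdot\beta=0\}=\ZZ\alpha .
\end{equation}
A module over the {\it deformed preprojective algebra} $\Pi=\Pi^\lambda(Q)$ consists of a representation $x$ of $Q$ and of maps $y_a$ in the opposite directions, such that for each vertex $i$,
$$
\sum_{a\text{ ending at }i}x_ay_a-\sum_{a\text{ starting at }i}y_ax_a=\lambda_i .
$$
We call $x$ the {\it underlying representation} of the module, and the module a {\it lift} of $x$. Let $\cN(\beta)$ be the variety of these pairs $(x,y)$ with $x\in R(\beta)$. By taking traces, it is empty unless $\beta$ is a multiple of $\alpha$.

By \cite[Theorem 3.3]{CB}, a representation $X$ has a lift if and only if $\lambda$ vanishes on the dimension vector of each of its direct summands. In that case, the lifts form an affine space $\cV_X$ of dimension $\dim\Ext^1(X,X)$. If $X$ has dimension $n\alpha$, then $G(n\alpha).\cV_X$ is the preimage in $\cN(n\alpha)$ of the orbit of $X$, and it is a homogeneous bundle over this orbit. So it is locally closed, smooth and irreducible, and (\ref{eq:euler}) gives
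\begin{equation}
\label{eq:dim}
\dim\big(G(n\alpha).\cV_X\big)=\dim G(n\alpha).
\end{equation}

\parag
\label{par:S}
We need two results of W.~Crawley-Boevey and M.~Holland.

First, if $\lambda_i\neq0$, there is a reflection functor at $i$ \cite[Theorem 5.1]{CBH}. It is an equivalence from the category of all $\Pi$-modules to the corresponding category for the reflected weight, and it acts on dimension vectors by the simple reflection $s_i$. It replaces the space at $i$ by a direct summand of the sum of the neighboring spaces. Condition (\ref{eq:generic}) is preserved when $\lambda$ and $\alpha$ are reflected together, and it forces every $\lambda_i$ to be nonzero. Hence a composite of these functors takes us from $\alpha$ to $\delta$. All finite dimensional modules are then supported on the extended Dynkin subquiver.

Second, consider an extended Dynkin quiver, with extending vertex $0$ and McKay group $\Gamma\subset{\rm SL}_2(\CC)$, and a weight satisfying (\ref{eq:generic}) for $\delta$. Then $\cO=e_0\Pi e_0$ is the coordinate ring of a smooth fiber $S$ of the semiuniversal deformation of $\CC^2/\Gamma$, and $M\mapsto e_0M$ is a Morita equivalence \cite[Theorems 0.1--0.4 and \S9]{CBH}.

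Returning to $Q$ and $\alpha$, we get a $\Pi$-$\cO$-bimodule $P$, whose component at $i$ is a vector bundle of rank $\alpha_i$ on $S$, such that the functor
$$
\cF\longmapsto P\otimes_\cO\cF
$$
is an equivalence from the sheaves of finite length on $S$ to the finite dimensional $\Pi$-modules. Length $n$ corresponds to dimension $n\alpha$. The equivalence and its inverse are built from finite direct sums and images of idempotents, so both apply to algebraic families. The {\it support} of a module is that of the associated sheaf.

The surface $S$ is diffeomorphic to the minimal resolution of $\CC^2/\Gamma$ (see \cite{Sl,Kr}). Thus $S$ is simply connected, its Euler characteristic is $r+1$, and its fundamental group at infinity is $\Gamma$.

\parag
\label{par:omega}
Let $M$ be a family of $\Pi$-modules over a smooth variety. In local bases, it is given by matrices $(x,y)$, and we set
$$
\vartheta=\sum_a\tr(y_a\,dx_a).
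$$
If $(x',y')=g.(x,y)$ is obtained by a change of bases $g=(g_i)$, the relations of $\Pi$ give
\begin{equation}
\label{eq:gauge}
\vartheta'=\vartheta+\sum_i\lambda_i\,d\log\det g_i .
\end{equation}
Therefore $\omega_M=d\vartheta$ does not depend on the bases. It vanishes if $x$ is constant. Using block triangular matrices, we see that it is additive on short exact sequences of families.

By (\ref{eq:generic}), every module of dimension $\alpha$ is simple. So $G(\alpha)/\CC^*$ acts freely on $\cN(\alpha)$ with closed orbits. The quotient map is a principal bundle over a smooth variety, on which $d\vartheta$ induces a symplectic form by Hamiltonian reduction. The family $P$ defines a bijective morphism from $S$ to this quotient, hence an isomorphism. In particular, {\it the $2$-form $\omega=\omega_P$ vanishes nowhere on $S$}.

\section{The curve of an indecomposable representation}
\label{sec:curve}

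\parag
A representation of dimension $\alpha$ has a lift exactly when it is indecomposable. For such a representation $X$, let $C_X$ be the set of points of $S$ whose underlying representation is isomorphic to $X$. The sets $C_X$ form a partition of $S$.

\begin{lemma}
\label{lem:line}
The set $C_X$ is a closed curve isomorphic to $\A^1$.
\end{lemma}

\begin{proof}
The preimage of $C_X$ in the principal bundle $\cN(\alpha)$ is $G(\alpha).\cV_X$. By (\ref{eq:dim}), $C_X$ is a smooth irreducible locally closed curve. As it is the image of the affine space $\cV_X$, some line of $\cV_X$ maps non-constantly to it. A non-constant morphism from $\A^1$ to an affine variety is finite, so the image of this line is closed in $S$ and equals $C_X$. Finally, a smooth affine curve dominated by $\A^1$ is isomorphic to $\A^1$.
\end{proof}

\begin{prop}
\label{prop:pi}
There is a surjective morphism $\pi:S\to B$, where $B$ is $\A^1$ or $\PP^1$, such that:
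\begin{enumerate}
\item the irreducible components of the fibers of $\pi$ are the curves $C_X$;
\item over a nonempty open subset $B^\circ$ of $B$, the map $\pi$ is isomorphic to the projection $B^\circ\times\A^1\to B^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
A smooth compactification of $S$ is simply connected, so its Picard group is countable, and so is that of $S$. On the other hand, there are uncountably many curves $C_X$, because they cover $S$. Hence two distinct ones, $C$ and $C'$, are linearly equivalent. Let $h$ be a rational function with divisor $C-C'$. Since $C$ and $C'$ are disjoint, $h$ is a morphism to $\PP^1$. Any other $C_X$ is an affine line on which $h$ is invertible, hence constant.

Let $\overline B$ be the smooth projective curve whose function field is the algebraic closure of $\CC(h)$ in $\CC(S)$. Since $S$ is normal, $h$ factors through a morphism $\pi:S\to\overline B$. Its general fiber is smooth and irreducible, and it is constant on each $C_X$. This gives the first assertion. Set $B=\pi(S)$. As $\pi$ is dominant, the image of the fundamental group of $S$ has finite index in that of $B$. The latter is thus finite, and $B$ is $\A^1$ or $\PP^1$.

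The general fiber is an affine line. So the generic fiber has genus zero and a single geometric point at infinity, which is then rational. Therefore it is the affine line over $\CC(B)$, which gives the second assertion.
\end{proof}

\parag
Fix an open subset $\A^1$ of $B$, with coordinate $t$. We shrink $B^\circ$ so that it lies in $\A^1$. Let us restrict $P$ to the zero section of $B^\circ\times\A^1$ and choose bases. We obtain matrices $x^\circ(t)$, regular on $B^\circ$, such that $\pi^{-1}(b)=C_{x^\circ(b)}$ for all $b\in B^\circ$. Shrinking $B^\circ$ again, we assume that $\dim\End(x^\circ(b))$ is constant.

\begin{lemma}
\label{lem:local}
Near each point of $\pi^{-1}(B^\circ)$, the family of representations of $Q$ underlying $P$ is isomorphic to $\pi^*x^\circ$.
\end{lemma}

\begin{proof}
The homomorphisms from $\pi^*x^\circ$ to $P$ form the kernel of a map of vector bundles on $\pi^{-1}(B^\circ)$. At a point $s$, the kernel has dimension $\dim\End(x^\circ(\pi(s)))$. So this map has constant rank, and its kernel is a subbundle. An isomorphism at $s$ thus extends to a local section, which is invertible near $s$.
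\end{proof}

Nothing of this kind holds near the special fibers. For example, let $Q$ have the arrows $a:1\to3$, $a':2\to3$ and $a'':3\to1$, and let $\alpha=(1,1,2)$, so that $r=1$. The representations
$$
x_a=\binom10,\qquad x_{a'}=\binom01,\qquad x_{a''}=(t\ \ 1)
$$
have only scalar endomorphisms. The remaining indecomposable representation is given by $x_a=x_{a'}=\binom10$ and $x_{a''}=(0\ \ 1)$, and its endomorphism ring has dimension two.

\section{The fibers of $\pi$}
\label{sec:fibers}

\parag
By Lemma~\ref{lem:local}, there are bases of $P$ over the field $\CC(S)$ in which $x=x^\circ(t)$. In these bases, the form of Paragraph~\ref{par:omega} is
$$
\vartheta^\circ=\xi\,dt,\qquad\text{where }\ \xi=\sum_a\tr\Big(y_a\frac{dx^\circ_a}{dt}\Big)\in\CC(S).
$$
Hence $\omega=d\xi\wedge dt$. Let $z$ be the second coordinate on $B^\circ\times\A^1$. Since $\omega$ has neither zeros nor poles, $\partial\xi/\partial z$ is an invertible function on $B^\circ\times\A^1$, so it depends only on $t$. Thus
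\begin{equation}
\label{eq:affine}
\xi=h_1z+h_0,\qquad h_0,h_1\in\CC(t),\quad h_1\neq0 .
\end{equation}
In particular, $\CC(S)=\CC(t,\xi)$.

For $b\in B$, we set $\tau=t-b$ if $b\neq\infty$, and $\tau=1/t$ otherwise. We define $\xi_b$ by $\vartheta^\circ=\xi_b\,d\tau$. Note that $\xi_b=\xi$ if $b\neq\infty$.

\begin{prop}
\label{prop:reduced}
Let $C$ be an irreducible component of $\pi^{-1}(b)$.
\begin{enumerate}
\item The multiplicity of $C$ in the fiber is one.
\item There are a constant $c=c(C)$ and an open neighborhood $U$ of $b$ such that
$$
\Big(\pi,\ \xi_b-\frac c\tau\Big)\ :\ \pi^{-1}(U\setminus\{b\})\cup C\longrightarrow U\times\A^1
$$
is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m$ be the order of $\tau$ along $C$. Choose bases of $P$ near the generic point of $C$. The corresponding form $\vartheta$ is regular there, and by (\ref{eq:gauge}),
$$
\vartheta=\vartheta^\circ+\sum_i\lambda_i\,d\log\det g_i,
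$$
where the $g_i$ are invertible matrices over $\CC(S)$. Let $k_i$ be the order of $\det g_i$ along $C$. Then $d\log\det g_i-\frac{k_i}m\,d\log\tau$ is regular at the generic point of $C$. So, if we set
$$
c=-\frac1m\sum_i\lambda_ik_i\qquad\text{and}\qquad u=\tau\xi_b-c,
$$
the form $u\,d\log\tau=\vartheta^\circ-c\,d\log\tau$ is regular there too. Since $d\log\tau$ has a pole along $C$, the function $u$ vanishes on $C$. Next,
$$
\omega=u\ d\log u\wedge d\log\tau ,
$$
and a product of two logarithmic differentials has at most a simple pole along $C$. As $\omega$ does not vanish, $u$ has order exactly one.

The function $f=u^m/\tau$ therefore has order zero along $C$, and
$$
\omega=-\,du\wedge d\log f .
$$
Using again that $\omega$ does not vanish on $C$, we see that $f|_C$ is not constant. So the local ring of $S$ at $C$ dominates $\CC(f)[u]_{(u)}$. The latter is a discrete valuation ring with fraction field $\CC(u,f)=\CC(\tau,\xi_b)=\CC(S)$, so the two rings are equal. Comparing residue fields, we find that $f|_C$ generates $\CC(C)$. Thus $f|_C$ is a rational function of degree one on $C\simeq\A^1$, and it has a simple zero or a simple pole at some point $s\in C$.

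Let $\ell$ be a local equation of $C$ at $s$. The other components of the fiber are disjoint from $C$, so $\tau/\ell^m$ is invertible at $s$. Hence the order of $f|_C$ at $s$ is $m$ times the order of $(u/\ell)|_C$. We conclude that $m=1$.

Now $f=\xi_b-c/\tau$. By (\ref{eq:affine}), if $U$ is small enough, $(\pi,f)$ is an isomorphism over $U\setminus\{b\}$. Then $f$ has no polar divisor on the open set $\pi^{-1}(U\setminus\{b\})\cup C$, so it is regular there. Being regular of degree one, $f|_C$ is an isomorphism onto $\A^1$. So $(\pi,f)$ is a bijective morphism of smooth varieties, hence an isomorphism.
\end{proof}

Note that $c(C)$ determines the local ring of $S$ at $C$. So distinct components of a fiber have distinct constants.

\parag
These charts can be glued over the affine line.

\begin{coro}
\label{cor:plane}
For each $b\in\A^1$, choose a component $C_b$ of $\pi^{-1}(b)$. Let $S'$ be the union of the $C_b$. Then $S'$ is open in $S$, and $\pi:S'\to\A^1$ is isomorphic to a projection $\A^2\to\A^1$. The complement of $S'$ consists of exactly $r$ curves $C_X$.
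\end{coro}

\begin{proof}
Only finitely many fibers are reducible, so $S\setminus S'$ is a finite union of curves $C_X$. For almost all $b$, the function $\xi$ is regular along $C_b$, and then $c(C_b)=0$. By Proposition~\ref{prop:reduced}, the map
$$
\Big(t,\ \xi-\sum_b\frac{c(C_b)}{t-b}\Big)\ :\ S'\longrightarrow\A^2
$$
is an isomorphism over a neighborhood of each point of $\A^1$, hence an isomorphism. The last assertion holds because $S$ has Euler characteristic $r+1$, while $S'$ and each of the disjoint curves $C_X$ have Euler characteristic $1$.
\end{proof}

\section{The indecomposable representations of dimension $n\alpha$}
\label{sec:main}

\parag
Fix $n\geq1$ and write $G=G(n\alpha)$. For $s\in S$, let $\cN_s$ be the closed subset of $\cN(n\alpha)$ formed by the modules with support $\{s\}$.

\begin{lemma}
\label{lem:Ns}
The set $\cN_s$ is irreducible, of dimension $\dim G-1$.
\end{lemma}

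\begin{proof}
Choose local coordinates at $s$. An $\cO$-module structure on $\CC^n$ with support $\{s\}$ is then a pair of commuting nilpotent matrices. By a theorem of V.~Baranovsky \cite{Ba}, these pairs form an irreducible variety of dimension $n^2-1$. The choices of bases of the components of $P\otimes_\cO\CC^n$ form a principal $G$-bundle over this variety. By Paragraph~\ref{par:S}, this bundle maps onto $\cN_s$, and the fibers are free orbits of ${\rm GL}_n$.
\end{proof}

Let $Y$ be an indecomposable representation of dimension $n\alpha$. It has lifts by Paragraph~\ref{par:lift}. Each of them is indecomposable, so its support is a single point. Let $D_Y\subset S$ be the set of the points obtained in this way.

\begin{prop}
\label{prop:support}
The set $D_Y$ is one of the curves $C_X$, and it determines $Y$ up to isomorphism.
\end{prop}

\begin{proof}
The support is a $G$-invariant morphism $\sigma:G.\cV_Y\to S$. Indeed, for $h\in\cO$, the function $n\,\sigma^*h$ is the trace of $h$ on the associated sheaf. The operators $h-\sigma^*h$ commute and are nilpotent, so they can be simultaneously triangularized over the function field of $\cV_Y$. Hence, on a dense open subset of $\cV_Y$, the family $M$ of lifts has a filtration with $n$ quotients isomorphic to $\sigma^*P$. Since $x$ is constant on $\cV_Y$, Paragraph~\ref{par:omega} gives on this subset
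$$
0=\omega_M=n\,\sigma^*\omega .
$$
So $\sigma$ is not dominant, and $\dim D_Y\leq1$.

By (\ref{eq:dim}) and Lemma~\ref{lem:Ns}, $\sigma$ is not constant. As in Lemma~\ref{lem:line}, $D_Y=\sigma(\cV_Y)$ is then a closed irreducible curve. For $s\in D_Y$, the fiber $\sigma^{-1}(s)$ has dimension at least $\dim G-1$, so it contains a dense open subset of $\cN_s$. If $s$ also belongs to $D_{Y'}$, it follows that $G.\cV_Y$ meets $G.\cV_{Y'}$, that is, $Y\simeq Y'$.

It remains to see that $D_Y$ is a component of a fiber of $\pi$. This is clear if it does not meet $\pi^{-1}(B^\circ)$. Otherwise, let $\cF$ be the sheaf of a lift of $Y$ supported at a point $s$ of $\pi^{-1}(B^\circ)$. By Lemma~\ref{lem:local},
$$
Y\simeq x^\circ\otimes_{\CC[B^\circ]}\cF .
$$
The right-hand side does not change when $\cF$ is translated along the second factor of $B^\circ\times\A^1$. Applying Lemma~\ref{lem:local} to the translates, we see that they all give lifts of $Y$. So $D_Y$ contains the fiber through $s$, and is equal to it.
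\end{proof}

\parag
Let $Z$ be a subscheme of $S$ of length $n$, supported at one point. We say that $Z$ is {\it transversal} if $\pi$ embeds it in $B$. By Proposition~\ref{prop:reduced}, $\pi$ is smooth, so there is such a subscheme at every point of $S$.

\begin{prop}
\label{prop:transversal}
If $Z$ is transversal, the representation $Y$ underlying $P\otimes_\cO\cO_Z$ is indecomposable.
\end{prop}

\begin{proof}
Assume that $Y=Y_1\oplus\cdots\oplus Y_k$, with $k\geq2$ and the $Y_j$ indecomposable. Since $Y$ has a lift, each $Y_j$ has dimension $n_j\alpha$ for some $n_j$. By Proposition~\ref{prop:support}, $\pi$ maps the curve $D_{Y_j}$ to a point $b_j$.

We can lift the $Y_j$ with pairwise distinct supports. So the open subset $\cV'$ of $\cV_Y$ where the support has at least $k$ points is nonempty, hence dense. Let $\cF$ be the sheaf of a point of $\cV'$, and decompose it according to its support. By the Krull--Schmidt theorem, there are exactly $k$ summands, and they lift the $Y_j$ in some order. So the image by $\pi$ of the zero-cycle of $\cF$ is $\sum n_j[b_j]$.

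By continuity, this holds on the whole of $\cV_Y$. At the point given by $\cO_Z$, this image is $n[b]$, where $b$ is the point of $B$ below $Z$. Hence all the $b_j$ are equal to $b$.

Let $\mathfrak{j}\subset\cO$ be the ideal of the fiber $\pi^{-1}(b)$. On $\cV'$, the sheaf $\cF$ is a sum of sheaves of length at most $n-1$ supported on this fiber, so $\mathfrak{j}^{n-1}\cF=0$. This condition is closed, so it holds on $\cV_Y$. But $\cO_Z=\CC[\tau]/(\tau^n)$ and $\mathfrak{j}\cO_Z=(\tau)$, so that $\mathfrak{j}^{n-1}\cO_Z\neq0$. This is a contradiction.
\end{proof}

\parag
We can now classify the indecomposable representations.

\begin{theo}
\label{th:bijection}
Let $X$ be indecomposable of dimension $\alpha$, and let $Z$ be a transversal subscheme of length $n$ supported at a point of $C_X$. The representation $X^{(n)}$ underlying $P\otimes_\cO\cO_Z$ depends only on $X$ and $n$, up to isomorphism. The map $X\mapsto X^{(n)}$ is a bijection between the isomorphism classes of indecomposable representations of dimension $\alpha$ and those of dimension $n\alpha$.
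\end{theo}

\begin{proof}
By Proposition~\ref{prop:support}, the map $Y\mapsto D_Y$ injects the classes of dimension $n\alpha$ into the set of curves $C_X$. By Proposition~\ref{prop:transversal}, $Y=X^{(n)}$ is indecomposable. The curve $D_Y$ meets $C_X$ at the support of $Z$, so $D_Y=C_X$.
\end{proof}

The following statement contains the theorem of the introduction.

\begin{theo}
\label{th:cell}
There is a representation $x(t)$ of dimension $\alpha$ over $\CC[t]$ such that, for every $n\geq1$, the map $b\mapsto x(J_n(b))$ is a closed embedding of $\A^1$ in $R(n\alpha)$. Its image consists of pairwise non-isomorphic indecomposable representations, and it misses exactly $r$ isomorphism classes of indecomposable representations.
\end{theo}

\begin{proof}
Choose components $C_b=C_{X_b}$ as in Corollary~\ref{cor:plane}, and a section $\iota:\A^1\to S'$ of $\pi$. The components of $\iota^*P$ are free $\CC[t]$-modules. After choosing bases, the underlying representation is given by polynomial matrices $x(t)$.

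The image by $\iota$ of ${\rm Spec}\,\CC[t]/(t-b)^n$ is a transversal subscheme supported on $C_b$. Therefore
$$
x(J_n(b))\simeq x(t)\otimes_{\CC[t]}\CC[t]/(t-b)^n\simeq X_b^{(n)} .
$$
The assertions about the image now follow from Theorem~\ref{th:bijection} and Corollary~\ref{cor:plane}.

The map $b\mapsto x(J_n(b))$ is polynomial and injective, hence finite. Its derivative has diagonal blocks $\frac{dx}{dt}(b)$. These are nonzero, because $x(J_2(b))$ is indecomposable. So the map is a closed embedding.
\end{proof}

\section{Some consequences}

\parag
The representations $X^{(n)}$ behave like the modules of dimension $n\delta$ in a tube.

\begin{coro}
Every indecomposable representation of dimension $n\alpha$ is an iterated self-extension of an indecomposable representation of dimension $\alpha$. More precisely, for all $X$, $k$ and $n$ there is a non-split exact sequence
$$
0\longrightarrow X^{(k)}\longrightarrow X^{(k+n)}\longrightarrow X^{(n)}\longrightarrow0 .
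$$
\end{coro}

\begin{proof}
Let $Z$ be transversal of length $k+n$ and supported on $C_X$. Apply the exact functor $P\otimes_\cO-$ to the inclusion of $\tau^n\cO_Z$ in $\cO_Z$, and use Theorem~\ref{th:bijection}.
\end{proof}

\parag
For $b\in B$, let $n_b$ be the number of components of $\pi^{-1}(b)$. In types $D$ and $E$, these numbers give back the tubular type of the extended Dynkin subquiver, whatever the orientation of $Q$ and the position of $\alpha$ in its Weyl group orbit.

\begin{coro}
Assume that $\delta$ is of type $\widetilde D_r$, $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. Then $B=\PP^1$, and $\pi$ has exactly three reducible fibers. Their numbers of components are $(2,2,r-2)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, respectively.
\end{coro}

\begin{proof}
Set $n_\infty=0$ if $B=\A^1$. Let $\Sigma\subset\PP^1$ be a finite set containing $\infty$ and the image of every component $C$ with $c(C)\neq0$. The form $\vartheta^\circ$ defines a birational map from $S$ to the total space of the line bundle $\Omega_{\PP^1}(\Sigma)$. Complete this space to a ruled surface. Over each $b\in\Sigma$, blow up the $n_b$ points with residues $c(C)$. By Proposition~\ref{prop:reduced}, $S$ is the complement of the section at infinity and of the strict transforms of the fibers over $\Sigma$. These strict transforms have self-intersections $-n_b$.

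By Mumford's presentation \cite{Mu}, a small loop around the section is central in the fundamental group at infinity $\Gamma$ of $S$. The quotient of $\Gamma$ by this loop is
$$
\overline\Gamma=\Big\langle g_b,\ b\in\Sigma\ \Big|\ g_b^{n_b}=1,\ \prod_bg_b=1\Big\rangle .
$$
Since $\Gamma$ is finite and not abelian, $\overline\Gamma$ is finite and not cyclic. This excludes $n_\infty=0$, for which $\overline\Gamma$ is a free product of cyclic groups. It also forces exactly three of the $n_b$ to exceed $1$, and $\overline\Gamma$ to be the polyhedral group of this triple. Such a group has several involutions, whereas $\Gamma$ has only one. As the center of $\Gamma$ is $\{\pm1\}$, we get $\overline\Gamma=\Gamma/\{\pm1\}$, and this determines the triple.
\end{proof}

\end{document}
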